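# Oscillation death and the Turing bifurcation in the classical limit of coupled quantum van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of identical quantum van der Pol oscillators under scalar mean-field diffusive coupling as the nonlinear damping rate $k_2$ tends to zero. Simulations of this model found oscillation death only in the deep quantum regime, and left a Turing-type bifurcation as a conjecture. We prove that both occur in the classical limit of the exact master equation. Below an explicit threshold, the steady state is within $O(k_2)$ of a Gaussian amplitude death state. In a window of width $\sqrt{k_2}$ around the threshold it is, for any number of oscillators, asymptotically a Gaussian state displaced according to an explicit quartic law. On an explicit interval above the threshold, two oscillators approach an equal mixture of two inhomogeneous Gaussian states. All three statements hold in trace norm. We also prove that the steady state is fully separable, for every $k_2$, whenever the mean-field density is at most 3.

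## I. Introduction

Coupling can stop self-sustained oscillators in two ways [1]. In amplitude death (AD) all units come to rest at the same point. In oscillation death (OD) they come to rest at different points. Koseska et al. [2] showed that AD turns into OD through a Turing-type bifurcation, and Banerjee and Ghosh [3] found this transition under mean-field diffusive coupling.

The quantum van der Pol (vdP) oscillator [4] carries these questions into open quantum systems, where AD was studied in Refs. [5, 6]. Bandyopadhyay, Khatun, Biswas and Banerjee [7] simulated two identical oscillators with mean-field coupling. They found a two-lobed Wigner function in the deep quantum regime and identified it with quantum OD. They concluded that OD is absent in the classical limit, suggested a quantum Turing bifurcation, and noted the lack of a quantitative measure of the OD state. Later simulations found the AD–OD transition under conjugate coupling [8] and Turing instabilities in other few-mode models [9, 10]. In Refs. [9, 11] entanglement accompanies the symmetry breaking.

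The closest rigorous work is that of Ikeda [12]. For a Lindblad lattice, he proves that coherent states prepared on a Turing pattern follow it on *bounded time intervals* in the semiclassical limit, with convergent covariances. The steady state requires taking the long-time limit first. This is delicate: Seibold [13] has shown that terms omitted from the noisy classical model can change which attractor is selected. For a single parametric oscillator, semiclassical reductions predict a quartic distribution at threshold [14, 15]. We know of no earlier proof that identifies the steady state across a quantum Turing bifurcation.

These works leave three questions about the model of Ref. [7]. (i) Does its steady state show OD in the classical limit? (ii) If so, where and how does AD turn into OD, and what happens with more than two oscillators? (iii) Is the OD state entangled?

We answer them without truncating the Fock space or the phase-space equation. OD does occur in the classical limit (Theorem 4). The transition has an exact location and an explicit scaling law for every number of oscillators (Theorems 2 and 3). The steady state is not entangled, even at the deep quantum parameters of Ref. [7] (Theorem 1).

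Section II introduces the model, and Sec. III constructs a global Lyapunov function for its classical limit. Sections IV, V and VI treat quantum AD, the bifurcation and quantum OD. Section VII concludes, and two appendices contain supporting derivations.

## II. Coupled vdP oscillators: Quantum model and phase space

Fix $N\ge2$ and let $A=N^{-1/2}\sum_j a_j$. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation is $\dot\rho=\mathcal L\rho$, where

$$
\begin{aligned}
\mathcal L\rho&=-i[H,\rho]+\sum_j\big(k_1\mathcal D[a_j^\dagger]+\varepsilon\mathcal D[a_j]+k_2\mathcal D[a_j^2]\big)\rho+q\varepsilon\,\mathcal D[A^\dagger]\rho,\\
H&=\omega\sum_j a_j^\dagger a_j+\frac{i\varepsilon}{4}\Big[q(A^{\dagger2}-A^2)-\sum_j(a_j^{\dagger2}-a_j^2)\Big].
\end{aligned}\tag{1}
$$

The frequency $\omega$, pumping $k_1$, damping $k_2$ and coupling $\varepsilon$ are positive, and $q$ is the mean-field density. For $N=2$ this is the scalar-coupling model of Ref. [7]. A *steady state* is a density operator for which every Fock matrix element of $\mathcal L\rho$ vanishes.

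**Theorem 1.** *For $0\le q\le3$ and all values of the other parameters, there is exactly one steady state $\rho$. Its phonon-number distribution decays faster than any exponential. It is fully separable, that is, a trace-norm limit of mixtures of product states.*

The proof is in Appendix B. The theorem covers the two-lobed states of Ref. [7], which have $q=1.25$ and $1.5$. By uniqueness, $\rho$ is invariant under the parity $a_j\to-a_j$.

Write $h=k_2$, $\kappa=k_1/2$, $\alpha_j=x_j+iy_j$, $z_j=(x_j,y_j)$ and $z=(z_1,\dots,z_N)$. Let $\mathcal T_z$ displace a state by $z$. Let $\gamma[V]$ be the centred Gaussian state with Wigner covariance $V$; the vacuum has $V=\frac14 I$. Constants $c,C>0$ never depend on $h$, which is taken small.

Split phase space into uniform vectors (all $z_j$ equal) and zero-sum vectors. In this splitting the drift and Wigner diffusion matrices of the linear part of Eq. (1) are

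$$
M=M_{(1-q)\varepsilon}\oplus M_\varepsilon,\qquad
D=\tfrac{k_1+\varepsilon+q\varepsilon}{4}I\oplus\tfrac{k_1+\varepsilon}{4}I,\qquad
M_g=\begin{pmatrix}\kappa-g&\omega\\-\omega&\kappa\end{pmatrix}.\tag{2}
$$

The classical amplitude equation is

$$
\dot z=b(z)=Mz-h\big(F(z_1),\dots,F(z_N)\big),\qquad F(\zeta)=|\zeta|^2\zeta.\tag{3}
$$

Let $\mathbb E$ denote the average over the Husimi function of $\rho$, which is a probability density. For example, $\langle a_j^\dagger a_j\rangle=\mathbb E|z_j|^2-1$. For smooth $f$ with polynomially bounded derivatives, stationarity gives the exact identity (Appendix A)

$$
\mathbb E\,Gf=0,\qquad G=b\cdot\nabla+\tfrac12\tilde D:\nabla^2+h\sum_jR_j,\qquad \tilde D=D-\tfrac14(M+M^T).\tag{4}
$$

With $\partial=\partial/\partial\alpha$ and the site index omitted,

$$
R=2(\alpha\partial+\bar\alpha\bar\partial)+\tfrac12(\alpha^2\partial^2+\bar\alpha^2\bar\partial^2)+4(|\alpha|^2-1)\partial\bar\partial-2(\alpha\partial+\bar\alpha\bar\partial)\partial\bar\partial+\partial^2\bar\partial^2.\tag{5}
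$$

In $R$, a derivative of order $k$ has a coefficient of degree at most $\min(k,2)$.

## III. Classical vdP oscillators: Thresholds and global stability

We have $\operatorname{tr}M_g=k_1-g$ and $\det M_g=\kappa(\varepsilon_P-g)$. The origin is therefore linearly stable exactly for $\varepsilon_H<\varepsilon<\varepsilon_P$, where [3]

$$
\varepsilon_H=\frac{k_1}{1-q},\qquad \varepsilon_P=\frac{k_1}{2}+\frac{2\omega^2}{k_1}.\tag{6}
$$

Reference [7] compared its simulations with the value $\omega^2/k_1$. That value belongs to the unaveraged vdP equation, whereas the classical limit of Eq. (1) is Eq. (3).

**Throughout Secs. III–VI we assume**

$$
0<q<1-k_1/\varepsilon_P,\qquad \theta:=\kappa/\omega<1/\sqrt3 .
$$

The upper bound on $q$ just says that the AD interval is nonempty. The parameters of Ref. [7] give $\theta=1/4$.

For $\varepsilon\ge\varepsilon_P$, the matrix $M_\varepsilon$ has a negative eigenvalue $-\nu$ and the eigenvalue

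$$
\mu=\tfrac12\big(k_1-\varepsilon+\sqrt{\varepsilon^2-4\omega^2}\big)\ge0 .
$$

Let $v$ be a unit eigenvector for $\mu$, and $\ell$ the left eigenvector with $\ell\cdot v=1$. At $\varepsilon_P$ we have $\mu=0$ and

$$
v=\frac{(\theta,1)}{\sqrt{1+\theta^2}},\qquad \ell=\frac{\sqrt{1+\theta^2}}{1-\theta^2}\,(-\theta,1).\tag{7}
$$

There $\ker M$ consists of the vectors $U\otimes v=(U_1v,\dots,U_Nv)$ with $U$ in $\mathcal H=\{U\in\mathbb R^N:\sum_jU_j=0\}$.

**Lemma 1.** *For $k_1<g\le\varepsilon_P$ there is a symmetric matrix $B>0$ such that:*

*(a) $BM_g+M_g^TB$ is negative definite if $g<\varepsilon_P$, and negative semidefinite with kernel $\mathbb Rv$ if $g=\varepsilon_P$;*

*(b) $(\zeta-\zeta')\cdot B\,(F(\zeta)-F(\zeta'))\ge c(|\zeta|^2+|\zeta'|^2)|\zeta-\zeta'|^2$ for all $\zeta,\zeta'$.*

*Proof.* Take

$$
B=\begin{pmatrix}1&-\beta\\-\beta&1\end{pmatrix},\qquad \beta=\min\Big(\frac g{2\omega},\frac{2\omega}{\varepsilon_P}\Big)\le\frac{2\theta}{1+\theta^2}<\frac{\sqrt3}2 .
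$$

The symmetric part of $BM_g$ has trace $k_1-g<0$ and determinant $\frac14[(1-\beta^2)(g-k_1)^2-(g-2\beta\omega)^2]$. This is positive if $\beta=g/2\omega$. Otherwise $\beta=2\omega/\varepsilon_P$ and $g>2\beta\omega$. The affine function $\sqrt{1-\beta^2}(g-k_1)-(g-2\beta\omega)$ is then positive at $g=2\beta\omega$ and zero at $g=\varepsilon_P$. Together with $M_{\varepsilon_P}v=0$, this proves (a).

For (b), use $F'(\zeta)=|\zeta|^2I+2\zeta\zeta^T$ and $2(\zeta\cdot\xi)(\zeta\cdot B\xi)\ge|\zeta|^2(\xi\cdot B\xi-|\xi||B\xi|)$. The Kantorovich inequality gives $\xi\cdot B\xi\ge\sqrt{1-\beta^2}\,|\xi||B\xi|$, and $\sqrt{1-\beta^2}>\frac12$. Hence $\xi\cdot BF'(\zeta)\xi\ge c|\zeta|^2|\xi|^2$. Integrate along the segment from $\zeta'$ to $\zeta$. ∎

**Lemma 2.** *Let $\varepsilon_H<\varepsilon\le\varepsilon_P$, and let $\eta$ be the component of $z$ orthogonal to $\ker M$. There is a positive definite quadratic form $\Lambda$, independent of $h$, with*

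$$
b\cdot\nabla\Lambda\le-c|\eta|^2-ch|z|^4 .
$$

*Proof.* Let $\bar z$ be the mean of the $z_j$ and $d_j=z_j-\bar z$. Let $B$ and $B_+$ be the matrices of Lemma 1 for $g=\varepsilon$ and $g=(1-q)\varepsilon$. Put

$$
\Lambda=\sum_jd_j\cdot Bd_j+c_0\,\bar z\cdot B_+\bar z .
$$

By part (a), the linear drift contributes at most $-c|\eta|^2$.

Let $\bar F$ be the mean of the $F(z_j)$. Since $\sum_jd_j=0$, part (b) gives

$$
\sum_jd_j\cdot B(F(z_j)-\bar F)=\sum_jd_j\cdot B(F(z_j)-F(\bar z))\ge c|z|^2|d|^2 .
$$

For the same reason $\bar F=F(\bar z)+O(|z||d|^2)$, so $\bar z\cdot B_+\bar F\ge c|\bar z|^4-C|z|^2|d|^2$. For small $c_0$, the nonlinear drift thus contributes at most $-ch(|z|^2|d|^2+|\bar z|^4)\le-c'h|z|^4$. ∎

## IV. Quantum vdP oscillators below threshold: Quantum AD

**Theorem 2.** *Let $\varepsilon_H<\varepsilon<\varepsilon_P$, and let $V$ solve $MV+VM^T+D=0$. For every $N$, as $k_2\to0$,*

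$$
\|\rho-\gamma[V]\|_1=O(k_2).
$$

On a mode with drift $M_g$ and diffusion $nI$, the covariance is

$$
V=\frac{n}{2(g-k_1)\det M_g}\begin{pmatrix}\det M_g+\kappa^2+\omega^2&g\omega\\ g\omega&\det M_g+\omega^2+(g-\kappa)^2\end{pmatrix}.
$$

This describes the anisotropic ("squeezed") AD state of Ref. [7]. The variance along $v$ diverges like $(\varepsilon_P-\varepsilon)^{-1}$. The proof uses two estimates that are needed again in Sec. V.

### A. Moment estimate

Take $\Lambda$ and $\eta$ from Lemma 2 at a coupling $\varepsilon_0$, and let $\varepsilon$ be close to $\varepsilon_0$. Insert $f=\Lambda^k$ in Eq. (4). The terms of $G$ other than the drift contribute at most $C(1+|z|)^{2k-2}+Ch(1+|z|)^{2k}$. Hence

$$
\mathbb E\big[|z|^{2k-2}(|\eta|^2+h|z|^4)\big]\le C\,\mathbb E\big[(1+|z|)^{2k-2}+(h+|\varepsilon-\varepsilon_0|)(1+|z|)^{2k}\big].\tag{8}
$$

### B. Smoothing estimate

Let $\mathcal L_0$ be the generator (1) with $k_2=0$ and coupling $\varepsilon_0\ge k_1$, and let $M,D$ be its matrices. The Gaussian channel $\Phi_s=e^{s\mathcal L_0}$ transports Wigner functions by $e^{sM}$ and adds noise of covariance $\int_0^se^{rM}De^{rM^T}dr$.

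**Lemma 3.** *For every trace-class operator $Y$,*

$$
\|\Phi_s(\mathcal T_zY-Y)\|_1\le\phi(s)\,|z|\,\|Y\|_1,\qquad \phi(s)=\frac{2}{\sqrt{k_1s}}\sup_{r\ge s/2}\|e^{rM}\| .
$$

*Proof.* Removing $k_1\sum_j(\mathcal D[a_j]+\mathcal D[a_j^\dagger])$ from $\mathcal L_0$ leaves a Lindblad generator with the same drift. So $\Phi_s$ is a channel followed by a random Gaussian displacement of covariance $C_s=\frac{k_1}2\int_0^se^{rM}e^{rM^T}dr$.

An initial displacement $z$ shifts the mean of this Gaussian by $m=e^{sM}z$. This changes its density by at most $|C_s^{-1/2}m|$ in $L^1$. Finally, for every $\xi$, the Cauchy–Schwarz inequality gives

$$
\xi\cdot m=\frac2s\int_0^{s/2}(e^{rM^T}\xi)\cdot(e^{(s-r)M}z)\,dr\le\phi(s)\,|z|\,(\xi\cdot C_s\xi)^{1/2}.\qquad∎
$$

Differentiating in $z$ gives $\|\Phi_s[a^\#,Y]\|_1\le C\phi(s)\|Y\|_1$ for any ladder operator $a^\#$ and any $Y$ with rapidly decaying Fock matrix elements. Now use the identities

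$$
\mathcal D[L]\rho=\tfrac12[L\rho,L^\dagger]+\tfrac12[L,\rho L^\dagger],\qquad [L_1L_2,Y]=[L_1,L_2Y]+[L_2,YL_1].
$$

They express $(\mathcal L-\mathcal L_0)\rho$ as a finite sum of commutators $[a^\#,Y]$. Each $Y$ is either $\rho$ times one ladder operator, with coefficient $O(|\varepsilon-\varepsilon_0|)$, or $\rho$ times three, with coefficient $O(h)$. The ladder operators may stand on either side of $\rho$.

Put $\mathsf m=(1+\mathbb E|z|^6)^{1/6}$. By the Cauchy–Schwarz inequality, $\rho$ times $k\le3$ ladder operators has trace norm at most $C\mathsf m^k$. Since $\mathcal L\rho=0$, Duhamel's formula reads $\rho-\Phi_T\rho=\int_0^T\Phi_s(\mathcal L-\mathcal L_0)\rho\,ds$. Therefore

$$
\|\rho-\Phi_T\rho\|_1\le C\big(|\varepsilon-\varepsilon_0|\,\mathsf m+h\,\mathsf m^3\big)\int_0^T\phi(s)\,ds .\tag{9}
$$

Trace-norm Duhamel comparisons with Gaussian dynamics were used for finite-time correspondence in Ref. [16].

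*Proof of Theorem 2.* Take $\varepsilon_0=\varepsilon$. Then $\eta=z$, and Eq. (8) bounds every moment of $z$ uniformly in $h$. Since $M$ is stable, $\phi$ is integrable on $(0,\infty)$ and $\Phi_T\rho\to\gamma[V]$. Let $T\to\infty$ in Eq. (9). ∎

## V. Quantum vdP oscillators at threshold: Quantum Turing bifurcation

Fix $\sigma\in\mathbb R$ and put $\varepsilon=\varepsilon_P+\sigma\sqrt{k_2}$. In this section $v$ and $\ell$ are given by Eq. (7). Define

$$
\lambda=\frac{\sigma\theta^2}{1-\theta^2},\qquad D_0=\frac{\varepsilon_P+k_1}{8}\Big(\frac{1+\theta^2}{1-\theta^2}\Big)^2,
$$

and the following probability measure on $\mathcal H$:

$$
\pi_\lambda(dU)\propto\exp\Big[-\frac1{4D_0}\sum_{j=1}^N(U_j^2-\lambda)^2\Big]dU .\tag{10}
$$

**Theorem 3.** *For every $N$ there is a centred Gaussian state $\gamma_P$, independent of $\sigma$ and $k_2$, such that*

$$
\lim_{k_2\to0}\Big\|\rho-\int\pi_\lambda(dU)\,\mathcal T_{k_2^{-1/4}U\otimes v}\,\gamma_P\Big\|_1=0 .\tag{11}
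$$

*Moreover, all Husimi moments of $k_2^{1/4}z$ converge to those of $U\otimes v$. In particular, $\sqrt{k_2}\,\langle a_j^\dagger a_j\rangle\to\int U_j^2\,d\pi_\lambda$.*

### A. Proof

*Step 1: tightness.* Put $Z=h^{1/4}z$ and take $\varepsilon_0=\varepsilon_P$. Multiplying Eq. (8) by $h^{(k-1)/2}$ gives

$$
\mathbb E\big[|Z|^{2k-2}|\eta|^2+|Z|^{2k+2}\big]\le C\,\mathbb E(1+|Z|)^{2k}.
$$

So all moments of $Z$ are bounded, and so is $\mathbb E|\eta|^2$. Define $U\in\mathcal H$ by $U_j=\ell\cdot(Z_j-\bar Z)$. Then $|Z-U\otimes v|\le Ch^{1/4}|\eta|$, which tends to zero in mean square.

*Step 2: the limit law.* Apply $G$ to $f(U)$ with $f\in C_c^\infty(\mathcal H)$. Write $Z_j=(X_j,Y_j)$. Since $\ell^TM_{\varepsilon_P}=0$ and $\sum_j\partial_jf=0$,

$$
h^{-1/2}Gf=-\sum_j\big[\sigma\ell_xX_j+\ell\cdot F(Z_j)\big]\partial_jf+D_0\Delta f+O\big(\sqrt h\,(1+|Z|)^2\big).
$$

Here $D_0=(\varepsilon_P+k_1)|\ell|^2/8$, and the error includes all of $R$. At $Z=U\otimes v$ the bracket equals $U_j^3-\lambda U_j$. By Step 1, every limit point $\pi$ of the law of $U$ satisfies

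$$
\int\Big[D_0\Delta f+\sum_j(\lambda U_j-U_j^3)\partial_jf\Big]d\pi=0 .
$$

Let $p$ be the density of $\pi_\lambda$. By elliptic regularity, $\pi$ has a smooth density $rp$ with $\nabla\cdot(p\nabla r)=0$. Test this equation against $\chi^2/(1+r)$, where $\chi$ is a cutoff function. This gives

$$
\int p\chi^2\,|\nabla\ln(1+r)|^2\le4\int p\,|\nabla\chi|^2 .
$$

The right side tends to zero as the cutoff is dilated, so $r$ is constant and $\pi=\pi_\lambda$. With Step 1, this proves convergence of the moments of $Z$, and convergence of its law in the Wasserstein distance $W_1$.

*Step 3: the state $\gamma_P$.* From now on $M$, $D$ and $\Phi_s$ refer to $\varepsilon_P$. We have $e^{rM}=S+O(e^{-cr})$, where $S$ is the spectral projection onto $\ker M$. If $\Pi$ is the orthogonal projection onto $\ker M$, then $SDS^T=2D_0\Pi$ and $SS^T=|\ell|^2\Pi$. Put

$$
V_P=\int_0^\infty\big(e^{rM}De^{rM^T}-2D_0\Pi\big)dr+c_1\Pi .
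$$

The covariance of the vacuum evolved by $\Phi_s$ equals $V_P+O(e^{-cs})$ when $c_1=2D_0s+|\ell|^2/4$. It remains a valid covariance after subtracting the matrix $C_s$ of Lemma 3, which is positive definite and increases with $s$. So $V_P$ is a valid covariance for some large $c_1$. Fix such a value and let $\gamma_P=\gamma[V_P]$. Since $MV_P+V_PM^T+D=2D_0\Pi$,

$$
\Phi_s\gamma_P=\gamma[V_P+2D_0s\,\Pi].\tag{12}
$$

*Step 4: trace norm.* Let $\rho'$ be the mixture in Eq. (11), and take $T=\tau h^{-1/2}$ with $\tau>0$ fixed. Now $\phi(s)\le Cs^{-1/2}$ and $\mathsf m\le Ch^{-1/4}$, so Eq. (9) gives

$$
\|\rho-\Phi_T\rho\|_1\le Ch^{1/4}\sqrt T=C\sqrt\tau .
$$

Displacements in $\ker M$ commute with $\Phi_T$. By Eq. (12), $\Phi_T\rho'$ is obtained from $\rho'$ by convolving $\pi_\lambda$ with a Gaussian of variance $2D_0\tau$. Hence $\|\rho'-\Phi_T\rho'\|_1\to0$ as $\tau\to0$, uniformly in $h$.

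It remains to compare $\Phi_T\rho$ with $\Phi_T\rho'$. For any state $\varrho$, let $\varrho^\sharp$ be the mixture of coherent states weighted by its Husimi function. This is $\varrho$ subjected to a random Gaussian displacement of covariance $\frac12I$. Lemma 3 gives $\|\Phi_T(\varrho-\varrho^\sharp)\|_1\le CT^{-1/2}$. It also shows that $z\mapsto\Phi_T(|z\rangle\langle z|)$ is Lipschitz in trace norm, with constant $CT^{-1/2}$. Therefore

$$
\|\Phi_T\rho-\Phi_T\rho'\|_1\le C\tau^{-1/2}\big(h^{1/4}+W_1\big),
$$

where $W_1$ is the distance between the Husimi laws of $Z$ in $\rho$ and in $\rho'$. By Step 2, $W_1\to0$. Letting $h\to0$ and then $\tau\to0$ proves Eq. (11). ∎

### B. Symmetry breaking

For $\sigma\le0$, the density (10) has its only maximum at the homogeneous point $U=0$. For $\sigma>0$, that point is a local minimum. The limiting distribution thus bifurcates exactly at $\sigma=0$, for every $N$.

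For two oscillators, $U_1=-U_2=U$ has density proportional to $\exp[-(U^2-\lambda)^2/2D_0]$, with two lobes at $\pm\sqrt\lambda$ when $\lambda>0$. At the threshold,

$$
\langle a_j^\dagger a_j\rangle\sim\frac{\Gamma(3/4)}{\Gamma(1/4)}\sqrt{\frac{2D_0}{k_2}} .
$$

For even $N$ and $\lambda>0$, the global maxima are the $\binom N{N/2}$ two-cluster patterns with half of the $U_j$ equal to $\sqrt\lambda$ and half equal to $-\sqrt\lambda$. For $N=3$ we have $\sum U_j^4=\frac12(\sum U_j^2)^2$ on $\mathcal H$. The limit law then has a continuous rotation symmetry, and for $\lambda>0$ its maxima form a circle.

## VI. Quantum vdP oscillators above threshold: Quantum OD

Let $N=2$ and $\varepsilon_P<\varepsilon<\varepsilon_P/(1-q)$. This is the whole range above threshold in which the uniform mode is linearly damped at the origin. Equation (3) has the inhomogeneous fixed points $\pm z_*$, with Jacobian $J$, where

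$$
z_*=\sqrt{\mu/k_2}\,(v,-v),\qquad J=J_{(1-q)\varepsilon}\oplus J_\varepsilon,\qquad J_g=M_g-\mu(I+2vv^T).
$$

The block $J_\varepsilon$ has eigenvalues $-2\mu$ and $-\nu-\mu$. The other block is stable, because the matrix $B_+$ of Lemma 1 for $g=(1-q)\varepsilon$ is a Lyapunov matrix for it. Let $V_*$ solve $JV_*+V_*J^T+D+\mu I=0$.

**Theorem 4.** *In this range,*

$$
\lim_{k_2\to0}\Big\|\rho-\tfrac12\mathcal T_{z_*}\gamma[V_*]-\tfrac12\mathcal T_{-z_*}\gamma[V_*]\Big\|_1=0 .
$$

*Moreover, $k_2\langle a_j^\dagger a_j\rangle\to\mu$ and $k_2\langle a_1^\dagger a_2\rangle\to-\mu$.*

### A. Proof

Write $O_*(h^s)$ for $h^s$ times a function of $z$ whose Husimi moments of every order stay bounded as $h\to0$.

*Step 1: the damped variables.* We have $G|z|^{2k}\le C(1+|z|)^{2k}-ch|z|^{2k+2}$, so Eq. (4) gives $\sqrt h\,z=O_*(1)$.

Put $p=(z_1+z_2)/2$ and $d=(z_1-z_2)/2$. Their drifts are

$$
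\begin{aligned}
\dot p&=M_{(1-q)\varepsilon}\,p-\tfrac h2\big[F(z_1)-F(-z_2)\big],\\
\dot d&=M_\varepsilon d-h\big[(|p|^2+|d|^2)d+2(p\cdot d)p\big].
\end{aligned}
$$

For $f=(p\cdot B_+p)^k$, Lemma 1 and Eq. (5) give

$$
Gf\le-(c-Ch)|p|^{2k}+O_*(1)(1+|p|)^{2k-2}.
$$

Young's inequality and Eq. (4) then give $p=O_*(1)$.

Write $d=uv+wv'$, where $v'$ is a unit eigenvector for $-\nu$. The drift of $w$ is $-(\nu+h|p|^2+h|d|^2)w+O_*(1)$. The same argument with $f=w^{2k}$ gives $w=O_*(1)$.

*Step 2: concentration at $\pm z_*$.* Put $\delta=hu^2-\mu$. The drift of $u$ is $-\delta u+r$, where

$$
|r|\le h(1+u^2)\,O_*(1).
$$

On functions of $u$, the term $\frac12\tilde D:\nabla^2$ acts as $D_uf''$ with a constant $D_u>0$. Choose

$$
f(u)=\frac{hu^2}{2\mu}-\frac12\ln(m+u^2),\qquad m=\frac{4D_u}{\mu},\qquad\text{so that}\quad f'(u)=\frac{u(\delta+hm)}{\mu(m+u^2)} .
$$

For $1\le k\le4$ we have $|f^{(k)}|\le C(1+hu^2)(1+|u|)^{-k}$. Since $|z|=(1+|u|)\,O_*(1)$, this gives $hR_jf=O_*(h)$. Also $|rf'|\le(|\delta|+h)\,O_*(\sqrt h)$. Hence

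$$
Gf=-\frac{u^2\delta^2}{\mu(m+u^2)}+\frac{D_u(u^2-m)}{(m+u^2)^2}+|\delta|\,O_*(\sqrt h)+O_*(h).
$$

If $hu^2\ge\mu/2$, the first two terms sum to at most $-\delta^2/2\mu+Ch$. If $hu^2<\mu/2$, then $\mu/2<|\delta|\le\mu$, and their sum is at most

$$
-\frac\mu4\,\frac{u^4+m^2}{(m+u^2)^2}\le-\frac\mu8\le-\frac{\delta^2}{8\mu}.
$$

This second bound is what excludes any weight at the unstable origin. Equation (4) and Young's inequality now give $\mathbb E\delta^2\le Ch$. Since $\delta^2\ge h\mu\,(|u|-\sqrt{\mu/h})^2$, we obtain

$$
\mathbb E\min_\pm|z\mp z_*|^2\le C .\tag{13}
$$

This proves the two limits for the moments.

*Step 3: the shape of each lobe.* Translate the Husimi measure by $-z_*$. By Eq. (13) and parity, every vague limit point has mass $\frac12$ and a finite second moment. On compactly supported functions of $\zeta=z-z_*$, Eqs. (4) and (5) show that $G$ converges to

$$
J\zeta\cdot\nabla+\tfrac12\tilde D_*:\nabla^2,\qquad \tilde D_*=D+\mu I-\tfrac14(J+J^T).
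$$

The characteristic function $\varphi$ of the limit point therefore obeys $J^T\xi\cdot\nabla\varphi=\frac12(\xi\cdot\tilde D_*\xi)\varphi$. Integrating along $e^{sJ^T}\xi\to0$ shows that the limit is half the centred Gaussian of covariance $V_*+\frac14I$. An operator is determined by its Husimi function, so $\mathcal T_{-z_*}\rho\to\frac12\gamma[V_*]$ in the weak operator topology.

*Step 4: trace norm.* Let $P_j^\pm$ project onto the positive and negative spectrum of the quadrature of oscillator $j$ along $v$. Put $P_{+-}=P_1^+P_2^-$ and $p_{+-}=\operatorname{Tr}P_{+-}\rho$, and similarly for the other signs.

After translation by $-z_*$, the projection $P_{+-}$ tends strongly to the identity. So $\mathcal T_{-z_*}(P_{+-}\rho P_{+-})\to\frac12\gamma[V_*]$ weakly, and $\liminf p_{+-}\ge\frac12$. By parity, $p_{-+}=p_{+-}$. Thus both tend to $\frac12$, while $p_{++}$ and $p_{--}$ tend to zero.

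For positive operators, weak convergence together with convergence of the trace implies trace-norm convergence. This identifies the two diagonal blocks. All blocks involving $P_{++}$ or $P_{--}$ vanish in the limit by the Cauchy–Schwarz inequality.

Only the coherence between the two lobes remains. For a product state,

$$
\|P_{+-}(\varrho_1\otimes\varrho_2)P_{-+}\|_1=\|P_1^+\varrho_1P_1^-\|_1\,\|P_2^-\varrho_2P_2^+\|_1\le\sqrt{p_{++}p_{--}} .
$$

The bound $\|P_{+-}\varrho P_{-+}\|_1\le\sqrt{p_{++}p_{--}}$ has a convex left side and a concave right side, so it extends to all separable states. By Theorem 1 it applies to $\rho$, and the coherence tends to zero. ∎

### B. Comparison with simulations

The trace norm bounds the supremum of the Wigner function. So the Wigner function of each oscillator is uniformly approximated by two Gaussian lobes centred at $\pm\sqrt{\mu/k_2}\,v$, and the two oscillators occupy opposite lobes. The quantity $-k_2\langle a_1^\dagger a_2\rangle$ is an order parameter for OD. It tends to $0$ in the AD interval and at threshold, and to $\mu>0$ in the OD interval.

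For $k_1=1$, $\omega=2$ and $q=0.2$, as in Ref. [7], we have proved AD for $1.25<\varepsilon<8.5$ and OD for $8.5<\varepsilon<10.625$. Here $\lambda=\sigma/15$ and $D_0\approx1.53$. The centre of the limit law falls to $1/e$ of its peak value only at $\varepsilon-\varepsilon_P\approx26\sqrt{k_2}$. At the simulated value $k_2=0.2$ this shift is about $12$, much wider than the interval just stated. This extrapolation is not a theorem, but it suggests why no lobes were seen there.

## VII. Conclusions

We have answered the three questions of the Introduction. The steady state of mean-field coupled quantum vdP oscillators shows OD in the classical limit, contrary to the conclusion drawn from simulations in Ref. [7]. It passes from AD to OD through a quantum Turing bifurcation at $\varepsilon_P=k_1/2+2\omega^2/k_1$. The phonon number is bounded below the threshold, of order $k_2^{-1/2}$ in the critical window, and of order $k_2^{-1}$ above it. No entanglement is involved, because for $q\le3$ the coupling is equivalent to local measurements, classical feedback and classical noise.

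Theorems 2–4 assume $\sqrt3\,k_1<2\omega$, and Theorems 3 and 4 give no rate of convergence. Theorem 4 is limited to two oscillators and to $\varepsilon<\varepsilon_P/(1-q)$. For more oscillators or stronger coupling, attractors unrelated by symmetry can compete, and we have not determined their weights.

## Appendix A: Derivation of the Husimi equation (Eq. 4)

Let $Q=\langle\alpha|\rho|\alpha\rangle/\pi$ for one mode. The operators $a^\dagger\rho$, $\rho a$, $a\rho$ and $\rho a^\dagger$ correspond to $\bar\alpha Q$, $\alpha Q$, $(\alpha+\bar\partial)Q$ and $(\bar\alpha+\partial)Q$. By Theorem 1, $Q$ is a Schwartz function, so all derivatives can be moved onto $f$. This gives:

| Term in $\mathcal L$ | Term in $G$ |
|---|---|
| $-i[a^\dagger a,\cdot\,]$ | $-i(\alpha\partial-\bar\alpha\bar\partial)$ |
| $\mathcal D[a^\dagger]$ | $\frac12(\alpha\partial+\bar\alpha\bar\partial)$ |
| $\mathcal D[a]$ | $-\frac12(\alpha\partial+\bar\alpha\bar\partial)+\partial\bar\partial$ |
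| $\frac14[a^{\dagger2}-a^2,\cdot\,]$ | $\frac12(\bar\alpha\partial+\alpha\bar\partial)-\frac14(\partial^2+\bar\partial^2)$ |
| $\mathcal D[a^2]$ | $-\frac12(\alpha-\bar\partial)^2(2\bar\alpha-\partial)\partial+\text{c.c.}$ |

The last entry expands to $-\lvert\alpha\rvert^2(\alpha\partial+\bar\alpha\bar\partial)+R$. The same rules hold for the collective mode $A$. Summing the terms gives the drift (3) and

$$
\tilde D=\tfrac\varepsilon4\operatorname{diag}(3-q,\,1+q)\oplus\tfrac\varepsilon4\operatorname{diag}(3,\,1),
$$

which equals $D-\frac14(M+M^T)$.

## Appendix B: Decay, separability and uniqueness (Theorem 1)

**Decay.** Let $p_n$ be the probability of total phonon number $n$ in a steady state. The net probability flux from $\{0,\dots,n\}$ to its complement vanishes.

Since $\sum_jn_j(n_j-1)\ge n^2/N-n$ when $\sum_j n_j=n$, two-phonon loss carries a downward flux of at least $ck_2n^2(p_{n+1}+p_{n+2})$ for large $n$. Gain and the Hamiltonian carry at most $Cn(p_{n-1}+p_n+p_{n+1}+p_{n+2})$ upward. Hence, for large $n$,

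$$
p_{n+1}+p_{n+2}\le\frac{C}{k_2n}\,(p_{n-1}+p_n),
$$

which gives superexponential decay.

**A separable steady state.** We use the homodyne feedback generator of Wiseman and Milburn [17],

$$
\mathcal F[L,O]\rho=\mathcal D[L]\rho+\mathcal D[O]\rho-i[O,L\rho+\rho L^\dagger].
$$

The idea that feedback can reproduce an interaction without generating entanglement is taken from Ref. [18].

Write $A=\hat X+i\hat Y$ with $\hat X,\hat Y$ Hermitian. Direct expansion, using no commutation relations, gives

$$
\begin{aligned}
\mathcal D[A^\dagger]\rho+\tfrac14[A^{\dagger2}-A^2,\rho]&=\mathcal D[\hat X]\rho+\mathcal D[\hat Y]\rho-i[\hat Y,\{\hat X,\rho\}]\\
&=\mathcal D[\hat X]\rho+3\mathcal D[\hat Y]\rho-i[\hat Y,A\rho+\rho A^\dagger].
\end{aligned}
$$

Thus $\mathcal L$ is a sum of single-site Lindblad generators and

$$
\varepsilon\sum_j\mathcal F\big[a_j,\,q\hat Y/\sqrt N\big]+q\varepsilon\,\mathcal F[0,\hat X]+q(3-q)\varepsilon\,\mathcal F[0,\hat Y].
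$$

All coefficients are nonnegative for $0\le q\le3$. The decomposition remains valid when each $a_j$ is truncated to $n_j\le n_c$.

In the truncated space, $1+\tau\mathcal F[L,O]$ agrees up to $O(\tau^{3/2})$ with the map whose two Kraus operators are

$$
2^{-1/2}\,e^{\mp i\sqrt\tau\,O}\big(1\pm\sqrt\tau\,L-\tfrac\tau2L^\dagger L\big).
$$

These are tensor products, because $L$ acts on one site and $O$ is a sum of single-site operators. By the Lie product formula, the truncated evolution preserves separability. Time averages of the evolved vacuum therefore yield a separable steady state $\rho_{n_c}$.

Let $\mathcal N$ be the total number operator. Its stationarity gives $2k_2\sum_j\langle n_j(n_j-1)\rangle\le C\langle1+\mathcal N\rangle$, with $C$ independent of $n_c$. So $\langle\mathcal N^2\rangle$ is bounded, and a subsequence of $\rho_{n_c}$ converges in trace norm. The limit is separable. It is a steady state, since each matrix element of $\mathcal L\rho$ involves only finitely many elements of $\rho$.

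**Uniqueness.** We adapt the usual irreducibility argument [19]. Suppose two steady states differ, and write their difference as $\Xi=\Xi_+-\Xi_-$, with nonzero positive and negative parts. Let $P$ be the support projection of $\Xi_+$. Both parts have finite number moments of all orders, which justifies the traces below.

Write $\mathcal L\Xi=K\Xi+\Xi K^\dagger+\sum_LL\Xi L^\dagger$, where the jump operators $L$ include positive multiples of every $a_j$ and $a_j^\dagger$. Then

$$
0=\operatorname{Tr}P\mathcal L\Xi=-\sum_L\operatorname{Tr}(1-P)L\Xi_+L^\dagger-\sum_L\operatorname{Tr}PL\Xi_-L^\dagger .
$$

Hence $(1-P)L\Xi_+=0$ and $PL\Xi_-=0$ for all $L$. Since $K$ is a linear combination of products $L^\dagger L'$, it follows that $\Xi_+K\Xi_-=\Xi_-K\Xi_+=0$.

Now consider the operator $\mathcal L\Xi_+=\mathcal L\Xi_-$. Its $P$-diagonal block vanishes, as seen from $\Xi_-$. Its $(1-P)$-diagonal block vanishes, as seen from $\Xi_+$. Its off-diagonal block is $\Xi_-K^\dagger P$, which vanishes because $\Xi_-K^\dagger\Xi_+=0$. So $\Xi_+$ and $\Xi_-$ are themselves stationary.

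Suppose $\Xi_-W\Xi_+=0$ for a product $W$ of ladder operators. Then

$$
0=\operatorname{Tr}\big[\Xi_-W(\mathcal L\Xi_+)W^\dagger\Xi_-\big]=\sum_L\big\|\Xi_-WL\,\Xi_+^{1/2}\big\|_2^2 .
$$

By induction from $W=1$, we get $\Xi_-W\Xi_+=0$ for every such product.

Take eigenvectors $\psi_\pm$ of $\Xi_\pm$ with positive eigenvalues. By the decay estimate, the power series of any displacement operator converges on $\psi_+$. So $\psi_-$ is orthogonal to every displacement of $\psi_+$. This contradicts the irreducibility of the displacement operators. ∎
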